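\documentclass[a4paper,amsfonts,amssymb,amsmath,reprint,nofootinbib]{revtex4-1}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{Identifying Dominant Subnetworks with Fewer Photons than Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce PRISM, a photon-counting platform that identifies the maximum-weight clique of a weighted network with far fewer photons than the network has nodes. Gain-based solvers such as DOMINO populate all $N$ oscillators, so their optical energy grows at least linearly with $N$, and the evidence for their success is numerical. PRISM operates coupled resonators without gain, selects one resonance with a passive filter, and re-injects light only where photons were detected. We consider random weighted networks with several competing cliques of size $\Theta(\sqrt N)$, whose resonances are distinct and whose heaviest member lies above the spectral threshold. We prove that PRISM returns exactly the maximum-weight clique, with probability tending to one, using $O(\sqrt N\log N)$ photons and an optical time $O(\log^2N)$. The proof accounts for shot noise and for static coupling errors as large as the couplings. It covers networks on which the global optimum of DOMINO's objective is the wrong subnetwork. We also prove that every optical scheme that measures polynomially many modes needs $\Omega(\sqrt N)$ photons. The energy cost of the task is thus determined up to one logarithm, and it is quadratically smaller than that of gain-based hardware.
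\end{abstract}

\maketitle

\section{Introduction}

Optical networks are increasingly used as special-purpose optimisers. Coherent Ising machines \cite{mcmahon} and polariton simulators \cite{berloff} store the variables of a problem in coupled oscillators and use gain to select a configuration of low loss. Kamaletdinov and Berloff \cite{domino} carried this approach from spin models to network analysis. Their DOMINO platform combines a global intensity constraint with phase-locked feedback to search a weighted network of $N$ nodes for its maximum-weight clique (MWC). They assess it numerically and estimate an optical energy proportional to $N$, compared with $N^2$ for electronics. More recently, Wang \textit{et al.} \cite{entropy} ran the unweighted problem on a photon-counting feedback machine with up to 4000 nodes, and found planted cliques to be among the hardest instances for it.

Neither platform comes with a proof that a run ends at the optimum. Gain also sets a floor on the energy. A machine with a condensate at every node holds at least of order $N$ photons, and phase-insensitive amplification of $N$ modes by a fixed factor produces of order $N$ noise photons on its own \cite{caves}. The answer, however, is a list of only $k\ll N$ nodes.

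In this paper we show that a dominant subnetwork can be found exactly at an energy far below this floor. We (i) introduce a platform that extracts a resonant set of $k$ nodes from any network with $O((k+N/k)\log N)$ photons (Theorem~\ref{th:general}); (ii) prove that on random weighted networks with competing planted cliques it returns the true MWC with $O(\sqrt N\log N)$ photons (Theorem~\ref{th:main}); and (iii) prove that this budget is optimal up to a factor $\log N$ (Theorem~\ref{th:lower}). The guarantee requires the dominant clique to be strong enough to create a resonance, and it does not extend to every instance of this NP-hard problem.

\textit{Maximum weighted clique problem.---} A network is specified by symmetric weights $w_{ij}\in[0,1]$, with an edge wherever $w_{ij}>0$. The MWC is the set $C$ of pairwise adjacent nodes with the largest total weight
\begin{equation}
W(C)=\sum_{i<j,\ i,j\in C}w_{ij}.
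\end{equation}
DOMINO replaces $W$ by the Motzkin--Straus objective \cite{ms}
\begin{equation}
\sum_{i<j}w_{ij}x_ix_j,\qquad x_i\ge0,\quad\sum_ix_i=1 .
\label{eq:ms}
\end{equation}
Contrary to the statement in Ref.~\cite{domino}, this replacement is not exact for unequal weights. Take a four-node clique with all weights $1/2$ and a separate edge of weight $1$. Their total weights are $3$ and $1$, but the largest values of Eq.~(\ref{eq:ms}) on them are $3/16$ and $1/4$. The objective selects the dominant sets of Ref.~\cite{pavan}, which favour high average weight. Exact continuous encodings are known \cite{hosseinian,miri}, but they do not guarantee that a solver reaches the global optimum. All our statements refer to $W$ itself.

Logarithms are natural, $\|\cdot\|$ is the Euclidean or operator norm, and $\one_S$ is the indicator vector of $S$. ``With high probability'' means with probability tending to one as $N\to\infty$.

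\section{Optical PRISM platform}
\label{sec:platform}

We now describe ``Photon Re-Injection for Subnetwork Mining'' (PRISM). It uses $N$ identical resonators in the linear regime, with amplitudes obeying
\begin{equation}
\frac{d\psi}{dt}=-iH\psi-\frac{\gamma}{2}\psi .
\label{eq:dyn}
\end{equation}
The coupling matrix $H$ is real and symmetric. Time is measured in units of the inverse bandwidth, so that $\|H\|\le\Lambda$ for a constant $\Lambda$. Below, $H_{ij}$ will be proportional to $w_{ij}$ minus a uniform global inhibition. The couplings are therefore set entry by entry, and no matrix has to be diagonalised in advance.

The machine works in rounds. At the start of a round, a coherent pulse with mean photon number $n$ is loaded in a real pattern $x$ with $\|x\|=1$, giving $\psi(0)=\sqrt n\,x$. We treat the loading as instantaneous. Resonator $i$ emits the field $\sqrt\gamma\,\psi_i(t)$ into its own waveguide, which leads through a filter to a photon counter. All $N$ filters are identical.

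\textit{Spectral filter.---} Fix a centre frequency $\omega_0\in[-\Lambda,\Lambda]$ and a constant half-width $0<\eta\le\Lambda$. Set $\tau=\pi/(2\Lambda)$ and
\[
q(\omega)=\cos^2[\tau(\omega-\omega_0)/2],
\]
which decreases with $|\omega-\omega_0|$ on $[0,2\Lambda]$. Let $q_1>q_2$ be its values at $|\omega-\omega_0|=\eta$ and $2\eta$. With $L=\lceil6\log N/(q_1-q_2)^2\rceil$, define the binomial tail
\begin{equation}
F(\omega)=\sum_{j\ge L(q_1+q_2)/2}\binom Lj q(\omega)^j[1-q(\omega)]^{L-j}.
\end{equation}
Then $0\le F\le1$, and Hoeffding's inequality gives
\begin{equation}
\begin{aligned}
F(\omega)&\ge1-N^{-3} &&\text{if } |\omega-\omega_0|\le\eta,\\
F(\omega)&\le N^{-3} &&\text{if } 2\eta\le|\omega-\omega_0|\le2\Lambda .
\end{aligned}
\label{eq:band}
\end{equation}
Since $F$ is a trigonometric polynomial, we can write $e^{iL\tau\omega}F(\omega)=h(e^{i\tau\omega})$ with $h(z)=\sum_{\ell=0}^{2L}h_\ell z^\ell$. By the maximum principle, $|h|\le1$ on the unit disc.

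Put $T=2L\tau=O(\log N)$ and $\gamma=1/T$. The filter maps a field $\phi(t)$ to $\sum_\ell h_\ell e^{-\gamma\ell\tau/2}\phi(t-\ell\tau)$. Its transfer function has modulus at most one, so it can be built as a passive lattice of Mach--Zehnder stages \cite{jinguji}. For $t\ge T$, Eq.~(\ref{eq:dyn}) gives the filtered fields
\begin{equation}
\sqrt{\gamma n}\;e^{-\gamma t/2}\,e^{-iH(t-L\tau)}F(H)\,x .
\label{eq:field}
\end{equation}
The counters are open for $T\le t\le2T$, after which the device is emptied through its loading ports.

Passive optics maps coherent states to coherent states, so the $N$ counts are independent Poisson variables. Suppose that the \emph{window} $(\omega_0-2\eta,\omega_0+2\eta)$ contains no eigenvalue of $H$ other than a simple eigenvalue $\lambda$ with real unit eigenvector $v$. By Eq.~(\ref{eq:band}), $F(H)x$ is within $N^{-3}$ of $F(\lambda)\ip vx v$. The mean counts are therefore
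\begin{equation}
\nu_i=\chi n\,F(\lambda)^2\ip vx^2v_i^2 ,
\label{eq:nu}
\end{equation}
up to errors whose absolute values sum to at most $3\chi nN^{-3}$. Here $\chi=(e^{-1}-e^{-2})\chi_0$, and $\chi_0>0$ is the fixed efficiency of the output path. If the window contains no eigenvalue, the same holds with $\nu_i=0$.

\textit{Feedback.---} Call a set $K$ of $k$ nodes \emph{$(c,\varepsilon)$-resonant at $\lambda$}, where $0<c\le1$, if the eigenvector satisfies
\begin{equation}
\min_{i\in K}v_i\ge\frac c{\sqrt k},\quad
\max_{i\notin K}|v_i|\le\frac\varepsilon{\sqrt k},\quad
\sum_iv_i\ge c\sqrt k .
\label{eq:res}
\end{equation}
A uniform pulse then puts a fraction of order $k/N$ of its energy into the resonance. Collecting $k$ clicks in this way would cost of order $N$ photons. The feedback avoids this cost because the overlap with $v$ grows in proportion to the number of nodes of $K$ already found.

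Suppose that $k$ is known to lie between $k_0$ and $Bk_0$ for a constant $B$. Set
\[
A=\frac{2^{14}B^2}{\chi c^8},\qquad s_j=2^j\lceil32c^{-2}\log N\rceil ,
\]
and let $R$ be the largest integer with $s_R\le k_0/2$. The protocol has three stages.
\begin{enumerate}
\item \emph{Seed.} Load $n=As_0N/k_0$ photons uniformly. Keep $s_0$ of the clicks, chosen at random, and let $S_0$ be the set of their nodes.
\item \emph{Growth.} For $j=1,\dots,R$, load $n=Ak_0$ photons in the pattern $x\propto\one_{S_{j-1}}$. Keep $s_j$ of the clicks, chosen at random, and let $S_j$ be the set of their nodes.
\item \emph{Readout.} Load $n=Ak_0\log N$ photons in the pattern $x\propto\one_{S_R}$. Output the nodes with at least $\log N$ clicks.
\end{enumerate}
If a seed or growth round gives too few clicks, the output is empty. As in DOMINO, the light is re-injected with a common phase and the total intensity is constrained. The differences are that there is no amplifier and that, after the seed round, only nodes that clicked are loaded.

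\begin{theorem}
\label{th:general}
Let $K$ be $(c,\varepsilon)$-resonant at $\lambda$, with $2s_0\le k_0\le k\le Bk_0$ and $\varepsilon\le c^4/(600B)$. Suppose that the window contains no other eigenvalue. With probability $1-O(1/N)$, the output is a subset of $K$, and it equals $K$ if $|\lambda-\omega_0|\le\eta$. If the window contains no eigenvalue, the output is empty with the same probability. The protocol uses $O((k_0+N/k_0)\log N)$ photons and an optical time $O(\log^2N)$.
\end{theorem}

\textit{Proof.} There are $R+2=O(\log N)$ rounds of duration $2T$. They use $A(s_0N/k_0+Rk_0+k_0\log N)$ photons in total, which gives the resource bounds.

The total variation distance between two products of Poisson laws is at most the sum of the absolute differences of their means. Each round has $\chi n=O(N\log N)$. We may therefore treat Eq.~(\ref{eq:nu}) as exact in all rounds, at a cost $O(N^{-2}\log^2N)$ in probability. This settles the case of an empty window. Otherwise, the number of clicks in a round is Poisson with mean $\chi nF(\lambda)^2\ip vx^2$, and their positions are independent with law $v_i^2$, whatever the input pattern.

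At readout, a node outside $K$ has mean count
\[
\nu_i\le\chi A\varepsilon^2\log N\le e^{-3}\log N .
\]
A Poisson variable of mean $\nu$ reaches $t>\nu$ with probability at most $(e\nu/t)^t$. The node is thus output with probability at most $N^{-2}$, and a union bound shows that the output lies in $K$.

Now let $|\lambda-\omega_0|\le\eta$, so that $F(\lambda)\ge1/2$. We use the Chernoff bound that a Poisson or binomial variable of mean $\nu$ falls below $\nu/2$ with probability at most $e^{-\nu/8}$.

Suppose that round $j$ gives enough clicks. Given the previously kept clicks, each kept click lands on a new node of $K$ with probability at least $(k-s_j)c^2/k\ge c^2/2$. Hence $|S_j\cap K|\ge c^2s_j/4$, except with probability $e^{-c^2s_j/16}\le N^{-2}$. Since $|S_j|\le s_j$ and $\varepsilon\le c^3/8$,
\[
\ip v{\one_{S_j}}\ge\frac{(c^3/4-\varepsilon)s_j}{\sqrt k}\ge\frac{c^3s_j}{8\sqrt k}.
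\]
The next input pattern therefore satisfies
\begin{equation}
\ip vx^2\ge\frac{c^6s_j}{64k}.
\label{eq:overlap}
\end{equation}

The uniform pattern has $\ip vx^2\ge c^2k/N$, so the seed round gives on average at least $\chi Ac^2s_0/4\ge2s_0$ clicks. By Eq.~(\ref{eq:overlap}), growth round $j$ gives on average at least $\chi Ac^6s_j/(512B)\ge2s_j$ clicks. Each of these rounds therefore has too few clicks with probability at most $e^{-s_0/4}\le N^{-2}$. By induction, Eq.~(\ref{eq:overlap}) holds for $j=R$ with probability $1-O(N^{-2}\log N)$.

Finally, $s_R>k_0/4$. At readout every node of $K$ thus has mean count
\[
\nu_i\ge\frac{\chi Ak_0\log N}{4}\cdot\frac{c^6k_0}{256k}\cdot\frac{c^2}{k}\ge16\log N ,
\]
and it is missed with probability at most $N^{-2}$. A union bound over $K$ completes the proof. \eop

\section{Guarantees on model networks}

\subsection{Performance on random networks}

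Like Ref.~\cite{domino}, we test the platform on cliques planted in a random weighted background. We take them to have size of order $\sqrt N$, the smallest scale at which polynomial-time recovery is known in dense random graphs \cite{aks,dm}.

Fix an integer $r$ and constants $p,\delta\in(0,1)$. Let $K_1,\dots,K_r$ be disjoint sets of nodes, called \emph{modules}, with sizes $\delta\sqrt N\le k_a\le\sqrt N/\delta$. All weights are independent. Pairs inside $K_a$ have weights drawn from a fixed law on $(0,1]$ with mean $m_a\ge\delta$, so each module is a clique. Every other pair is a \emph{background} pair. It is an edge with probability $p$, and then its weight is drawn from another fixed law on $(0,1]$. Let $m$ and $\sigma_w^2$ be the mean and variance of a background weight, zeros included.

The hardware realises the imperfect couplings
\begin{equation}
H_{ij}=\frac{(1-\delta_{ij})(w_{ij}-m+\xi_{ij})+\Delta_{ij}}{\sigma\sqrt N},
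\label{eq:H}
\end{equation}
where $\delta_{ij}$ is the Kronecker symbol. The errors $\xi_{ij}=\xi_{ji}$ are drawn from a fixed bounded law with mean zero and variance $\sigma_\xi^2$, independently of each other and of the weights. We put $\sigma^2=\sigma_w^2+\sigma_\xi^2$. The real symmetric matrix $\Delta$ is arbitrary and may depend on the network, subject only to $\|\Delta\|\le N^{1/5}$.

The \emph{strength} of module $a$ is
\begin{equation}
\theta_a=\frac{(m_a-m)k_a}{\sigma\sqrt N}.
\end{equation}
We assume that each module is either \emph{bright}, meaning $\theta_a\ge1+\delta$, or \emph{dark}, meaning $\theta_a\le1$. We also assume that the strengths of different bright modules differ by at least $\delta$.

\begin{theorem}
\label{th:main}
Suppose that a bright module $K_*$ satisfies $m_*k_*^2\ge(1+\delta)m_ak_a^2$ for every other module $K_a$. With high probability, $K_*$ is the unique MWC, and PRISM, scanned over a constant number of centre frequencies, returns exactly $K_*$. It uses $O(\sqrt N\log N)$ photons and an optical time $O(\log^2N)$. The controller needs to know only $N,m,\sigma,\delta$ and $\chi$.
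\end{theorem}

The module $K_*$ need not have the highest resonance. For example, take $p=1/2$, background edge weights uniform on $(0,1]$, and no errors, so that $m=1/4$ and $\sigma^2=5/48$. Let $K_1$ have $4\sqrt N$ nodes and all weights $1/2$, and let $K_2$ have $2\sqrt N$ nodes and all weights $1$. Then $W(K_1)\sim4N$ and $W(K_2)\sim2N$, and PRISM returns $K_1$. The objective (\ref{eq:ms}) is below $1/4$ on $K_1$ and tends to $1/2$ on $K_2$, so even its exact maximisation misses the MWC. The leading eigenvector of $H$ misses it too, because $\theta_1\approx3.1$ and $\theta_2\approx4.6$.

We first determine the resonances. Set $\Lambda=3+1/(\sigma\delta)$ and $\bar\lambda_a=\theta_a+1/\theta_a$. For bright modules, the numbers $\bar\lambda_a$ exceed $2$ by at least $\delta^2/(1+\delta)>\delta^2/2$, and they differ from each other by at least the same amount.

\begin{lemma}
\label{lem:spec}
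Fix $0<\eta\le\delta^2/10$. With high probability, $\|H\|\le\Lambda$, and the spectrum of $H$ in $[2+\eta,\infty)$ consists of one simple eigenvalue $\lambda_a=\bar\lambda_a+o(1)$ for each bright module. The module $K_a$ is $(\delta^2/8,o(1))$-resonant at $\lambda_a$.
\end{lemma}

\textit{Proof.} Put $\zeta=N^{-3/10}$, $u_a=\one_{K_a}/\sqrt{k_a}$ and $U=\bigcup_aK_a$. Define a symmetric matrix $X$ by $X_{ij}=(w_{ij}-m+\xi_{ij})/(\sigma\sqrt N)$ on background pairs. Fill its remaining entries, including the diagonal, with fresh independent copies of this variable. For distinct $i,j\in K_a$ put
\[
Y_{ij}=\frac{w_{ij}-m_a+\xi_{ij}}{\sigma\sqrt N}-X_{ij},
\]
and let $Y$ vanish elsewhere. Then
\begin{equation}
H=X+\sum_a\theta_au_au_a^{\mathsf T}+Y+D,\qquad\|D\|=O(\zeta),
\end{equation}
where $D$ collects $\Delta/(\sigma\sqrt N)$ and diagonal terms of size $O(N^{-1/2})$.

The matrix $Y$ is supported on $U\times U$, where $|U|=O(\sqrt N)$. Its entries above the diagonal are independent, centred and $O(N^{-1/2})$. The standard norm bound for such matrices \cite[Cor.~4.4.8]{vershynin} and Hoeffding's inequality give, with high probability,
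\begin{equation}
\|Y\|=O(N^{-1/4}),\qquad\|Yu_a\|_\infty=O(\zeta).
\label{eq:Y}
\end{equation}

The matrix $X$ is a Wigner matrix with centred entries of variance $1/N$ and size $O(N^{-1/2})$. With high probability $\|X\|\le2+o(1)$ \cite[Sec.~2.2]{bekyy}. Since $|\theta_a|\le1/(\sigma\delta)$, this gives $\|H\|\le\Lambda$. Write
\[
G(\lambda)=(\lambda-X)^{-1},\qquad g(\lambda)=\tfrac12\big(\lambda-\sqrt{\lambda^2-4}\big),
\]
so that $\lambda=g+1/g$. The isotropic local law \cite[Thm.~2.15 and Remarks 2.6, 2.7]{bekyy} states the following. For any fixed $\beta,\beta'>0$, all large $N$, and deterministic unit vectors $y,z$,
\[
\sup_{2+\eta\le\lambda\le\Lambda}\big|\ip y{G(\lambda)z}-g(\lambda)\ip yz\big|\le N^{-1/2+\beta}
\]
with probability at least $1-N^{-\beta'}$. Let $\mathcal T$ consist of the coordinate vectors $e_i$, the vectors $u_a$, and the uniform unit vector. By a union bound, this error is at most $\zeta$ for all $y,z\in\mathcal T$ with high probability. The rest of the argument is deterministic.

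Let $v$ be a real unit eigenvector with eigenvalue $\lambda\ge2+\eta$, and put $\alpha_a=\ip{u_a}v$. The eigenvalue equation reads
\begin{equation}
v=G\Big(\sum_a\theta_a\alpha_au_a+Yv+Dv\Big),
\label{eq:eig}
\end{equation}
with $\|G\|=O(1)$. For $y\in\mathcal T$, the restriction of $Gy-gy$ to $U$ has norm at most $\sqrt{|U|}\,\zeta=O(N^{1/4}\zeta)$. The vector $Yv$ is supported on $U$ and has norm $O(N^{-1/4})$. Taking the inner product of Eq.~(\ref{eq:eig}) with $y$ therefore gives
\begin{equation}
\ip yv=g\sum_a\theta_a\alpha_a\ip y{u_a}+g\ip y{Yv}+O(\zeta).
\label{eq:test}
\end{equation}
Apply this with $y=e_i$ for all $i\in U$. The restriction of $v$ to $U$ then differs from $g\sum_a\theta_a\alpha_au_a$ by a vector of norm $O(N^{1/4}\zeta)$. Multiplying by $Y$ and using Eq.~(\ref{eq:Y}), we obtain
\begin{equation}
\|Yv\|_\infty=O(\zeta).
\label{eq:Yv}
\end{equation}

Next, the choice $y=u_b$ in Eq.~(\ref{eq:test}) and the norm of Eq.~(\ref{eq:eig}) give
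\begin{align}
\alpha_b(1-g\theta_b)&=O(N^{-1/4})\quad\text{for every }b,\label{eq:sec}\\
\Big(\sum_b\theta_b^2\alpha_b^2\Big)^{1/2}&\ge\lambda-2-o(1).\label{eq:mass}
\end{align}
By Eq.~(\ref{eq:mass}), some $|\alpha_a|$ is bounded away from zero. Equation~(\ref{eq:sec}) then gives $g\theta_a=1+o(1)$. Because $g\le g(2+\eta)<1$, module $a$ is bright, and $\lambda=\bar\lambda_a+o(1)$. For $b\ne a$ we have $|\theta_a-\theta_b|\ge\delta$, so $1-g\theta_b$ is bounded away from zero and $\alpha_b=O(N^{-1/4})$. Choose the sign of $v$ so that $\alpha_a>0$. Equation~(\ref{eq:mass}) now yields
\[
\alpha_a\ge(1-1/\theta_a)^2-o(1)\ge\delta^2/5 .
\]
Insert these facts and Eq.~(\ref{eq:Yv}) into Eq.~(\ref{eq:test}), with $y$ a coordinate vector or the uniform vector. Since $\zeta=o(N^{-1/4})$,
\begin{align*}
v_i&=(\alpha_a+o(1))/\sqrt{k_a}&&(i\in K_a),\\
v_i&=O(\zeta)=o(1/\sqrt{k_a})&&(i\notin K_a),\\
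\textstyle\sum_iv_i&=(\alpha_a+o(1))\sqrt{k_a}.
\end{align*}
These are the conditions (\ref{eq:res}).

It remains to count the eigenvalues. For a bright module put $z_a=G(\bar\lambda_a)u_a$. Since $g(\bar\lambda_a)=1/\theta_a$, we have $\|z_a\|\ge\ip{u_a}{z_a}=1/\theta_a+o(1)$, while
\[
(H-\bar\lambda_a)z_a=-u_a+\sum_b\theta_b\ip{u_b}{z_a}u_b+(Y+D)z_a
\]
has norm $o(1)$. Hence $H$ has an eigenvalue within $o(1)$ of $\bar\lambda_a$. By Eq.~(\ref{eq:eig}), every unit eigenvector belonging to module $a$ equals $\theta_a\alpha_az_a+o(1)$ in norm, with $\alpha_a\ge\delta^2/5$. Two such vectors cannot be orthogonal, so the eigenvalue is unique and simple. \eop

We next check that no unplanted clique competes with $K_*$.

\begin{lemma}
\label{lem:mwc}
Under the hypothesis of Theorem~\ref{th:main}, $K_*$ is the unique MWC with high probability.
\end{lemma}

\textit{Proof.} By Hoeffding's inequality and a union bound, two statements hold with high probability for every $a$. Each node outside $K_a$ has at most $(1+p)k_a/2$ neighbours in $K_a$. Each node of $K_a$ has weighted degree $(m_a+o(1))k_a$ within $K_a$, so that $W(K_a)=m_ak_a^2/2+o(N)$.

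Let $\ell=\lceil3\log N/\log(1/p)\rceil$. The probability that two disjoint sets of $\ell$ nodes are completely joined by background edges is at most $N^{2\ell}p^{\ell^2}=o(1)$. If there is no such pair of sets, a clique $C$ has fewer than $2\ell$ nodes outside $U$, and at most one module contains $\ell$ or more of its nodes. Thus $|C\setminus K_a|\le(r+2)\ell$ for some $a$, and
\[
W(C)\le W(C\cap K_a)+O(\sqrt N\log N).
\]
If $K_a\ne K_*$, this is less than $W(K_*)$, because $m_*k_*^2-m_ak_a^2\ge\delta^4N$.

If $K_a=K_*$ and $C\not\subseteq K_*$, then $C$ omits at least $(1-p)k_*/2$ nodes of $K_*$. The edges of $K_*$ at these nodes weigh at least half the sum of their weighted degrees, which is of order $N$. Again $W(C)<W(K_*)$. Finally, a proper subset of $K_*$ is lighter because all weights in $K_*$ are positive. \eop

\textit{Proof of Theorem~\ref{th:main}.} Take $c=\delta^2/8$, $k_0=\lfloor\delta\sqrt N\rfloor$, $B=2/\delta^2$, and a small constant $\eta\le\delta^2/10$. Run the protocol of Sec.~\ref{sec:platform} at every centre $\omega_0=2+3\eta,2+4\eta,\dots$ up to $\Lambda$. There are $O(1)$ centres, so Theorem~\ref{th:general} gives the resource bounds.

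By Lemma~\ref{lem:spec}, each window contains at most one eigenvalue, and each $\lambda_a$ is within $\eta$ of some centre. By Theorem~\ref{th:general}, with high probability every nonempty output is a subset of the module that resonates in its window, and every bright module is output in full at least once. Merging outputs that intersect therefore gives exactly the bright modules.

Label each merged set with a centre $\omega_0$ that contributed to it. If the set has $k$ nodes, give it the score
\begin{equation}
k\big[\sigma\sqrt N/g(\omega_0)+mk\big],
\label{eq:score}
\end{equation}
and return the set with the highest score. For $K_a$, replacing $\omega_0$ by $\bar\lambda_a$ turns the score into exactly $m_ak_a^2$. We have $|\omega_0-\bar\lambda_a|\le2\eta+o(1)$, and both frequencies exceed $2+\delta^2/4$, where $1/g$ is Lipschitz. The score is therefore within $C\eta N$ of $m_ak_a^2$, with $C$ depending only on $\delta$ and $\sigma$. For $\eta<\delta^4/(2C)$ the highest score belongs to $K_*$, which is the MWC by Lemma~\ref{lem:mwc}. \eop

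\subsection{Robustness to noise}

Theorem~\ref{th:main} already includes shot noise, a fixed detection inefficiency, and two kinds of static coupling error. Independent errors of any fixed size enter only through $\sigma$. The dominant module stays bright as long as
\begin{equation}
(m_*-m)k_*\ge(1+\delta)\sqrt{N(\sigma_w^2+\sigma_\xi^2)} .
\label{eq:thr}
\end{equation}
Since $\delta$ can be arbitrarily small, this threshold is sharp for PRISM. By Lemma~\ref{lem:spec}, a module with $\theta_a\le1$ has no resonance in the scanned range.

The matrix $\Delta$ covers correlated errors, such as detunings or arbitrary bounded changes to $o(N^{1/5})$ couplings per node. It also covers an error of up to $N^{-4/5}$ in the global inhibition. The inhibition must be set this accurately for the theorem to apply. The average of all the weights is good enough, since it is within $N^{-1+o(1)}$ of $m$ with high probability.

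Finally, suppose that the resonators have an additional intrinsic loss rate $\gamma_0$, and replace $\gamma$ by $\gamma+\gamma_0$ in the filter coefficients. Equation~(\ref{eq:nu}) still holds, with $\chi$ reduced by a factor no smaller than $e^{-2\gamma_0T}=N^{-O(\gamma_0)}$. The proof of Theorem~\ref{th:general} depends on $\chi$ only through the constant $\chi A$. The budget thus becomes $N^{1/2+O(\gamma_0)}\log N$, which remains sublinear for a sufficiently small fixed $\gamma_0$.

\section{Physical time and energy estimates}

We now show that the photon budget cannot be reduced much further. Consider one module $K$ of size $k=\lfloor\kappa\sqrt N\rfloor$, with $\kappa$ fixed, placed uniformly at random, and take $\Delta=0$. The controller learns about the network only by measuring light. It may choose each input and each measurement in view of earlier outcomes.

\begin{theorem}
\label{th:lower}
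(a) Suppose that a scheme measures $M_j$ optical modes in round $j$, with $\sum_jM_j=M\le N^b$ for a fixed $b>0$, and outputs $K$ with probability at least $1/2$. Then the mean total number of photons in the measured modes is at least $(\kappa/(4b)-o(1))\sqrt N$. This holds for arbitrary states of light, gain, nonlinearities and measurements.

(b) Suppose that a scheme uses coherent inputs with total mean photon number at most $n$, in $R$ rounds of duration at most $T$. In each round the resonators may be coupled to any passive linear optics, and the round ends with an arbitrary measurement. If the scheme distinguishes the network from a pure background with advantage at least $1/2$, then $n=\Omega(\sqrt N/(RT^2))$.
\end{theorem}

\textit{Proof.} (a) By Fano's inequality, the mutual information between $K$ and the outcomes satisfies
\[
I\ge\tfrac12\log\binom Nk-\log2\ge\Big(\frac\kappa4-o(1)\Big)\sqrt N\log N .
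\]
A state of $M_j$ modes with mean photon number $n_j$ has entropy at most $M_jf(n_j/M_j)$, where
\[
f(y)=(1+y)\log(1+y)-y\log y
\]
is increasing and concave. By Holevo's bound \cite{holevo,yuen}, this entropy bounds the information gained in round $j$, conditionally on the earlier outcomes. Let $n$ be the mean total photon number. The chain rule and Jensen's inequality give
\[
I\le Mf(n/M)\le n\,[1+\log(1+M/n)] .
\]
For $n\ge1$ the right side is at most $(b+o(1))\,n\log N$. For $n<1$, monotonicity of $f$ gives $I=O(\log N)$, which is too small. Comparing the two bounds on $I$ proves (a).

(b) We use a hybrid argument in the style of Ref.~\cite{bbbv}. Generate a pure background matrix $H_0$ independently of $K$, and resample the weights inside $K$ to obtain $H_1=H_0+V$. The matrix $V$ is supported on $K\times K$ and has entries $O(N^{-1/2})$, so $\|V\|\le C$ for a constant $C$.

Count all waveguides and loss channels as modes, so that the amplitudes evolve unitarily. Let $\psi^0(t)$ be the resonator amplitudes under $H_0$ in round $j$, which uses $n_j$ photons. Let $P_K$ be the projection onto $K$. By Duhamel's formula, the final amplitude vectors under $H_0$ and $H_1$ differ in norm by
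\[
d_j\le C\int_0^T\|P_K\psi^0(t)\|\,dt .
\]
The trace distance between the two coherent states is $(1-e^{-d_j^2})^{1/2}\le d_j$. Changing the network one round at a time, we find that the advantage is at most $\mathbb E\sum_jd_j$, where the earlier outcomes are generated under $H_0$. These outcomes are independent of $K$, so the average of $\|P_K\psi^0(t)\|^2$ over $K$ is at most $kn_j/N$. The Cauchy--Schwarz inequality then bounds the advantage by $CT\sqrt{kRn/N}$, which proves (b). \eop

Part (a) shows that Theorem~\ref{th:main} is optimal up to a factor $\log N$. Part (b) shows that the cost is not only that of listing the answer. With $R,T=O(\log N)$, as in PRISM, merely detecting the module with coherent light takes $\Omega(\sqrt N/\log^3N)$ photons.

At carrier frequency $\omega_c$, the optical energy of PRISM is
\begin{equation}
E_{\rm PRISM}=O(\hbar\omega_c\sqrt N\log N),
\end{equation}
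compared with the estimate $E\propto N$ for a single run of DOMINO \cite{domino}. The number of photons per node tends to zero. If a unit weight corresponds to a coupling rate $J$, the optical time is $O(\log^2N)/(J\sigma\sqrt N)$, to which the latency of $O(\log N)$ feedback steps must be added. The controller handles only $O(\sqrt N\log N)$ clicks and never reads the weights.

As in Ref.~\cite{domino}, this accounting assumes that the network is already programmed. It excludes the setting of the $N^2$ couplings and the static power of modulators and detectors. We have also neglected dark counts and thermal photons. The results are asymptotic and the constants are far from optimised, so we make no claim about the size at which the saving becomes practical.

\section{Related work and synergy}

The use of an outlying eigenvector to locate a planted clique is due to Alon, Krivelevich and Sudakov \cite{aks}. The threshold $\theta=1$ and the position $\theta+1/\theta$ of the outlier are known from the theory of spiked random matrices \cite{bbp,ky}. Lemma~\ref{lem:spec} adapts the resolvent method of Ref.~\cite{ky} to planted blocks with their own weight laws and to coupling errors. Li \textit{et al.} \cite{li} related cliques to the frequency content of a continuous-time quantum walk.

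Filtering an input that overlaps a desired eigenvector is the principle of guided quantum algorithms for planted problems \cite{quartic}. Rebuilding the input from a sparse or sampled approximation appears in the truncated power method \cite{yuan}, in quantum eigenvector estimation \cite{chen} and in sample-based quantum chemistry \cite{qsci}. Our contribution is a passive optical protocol, driven by individual clicks, that provably recovers the exact MWC at a sublinear photon cost, together with the nearly matching lower bounds.

Optical neural networks can operate with less than one photon per multiplication \cite{hamerly,wang}, but they still spend of order $N$ photons or more to evaluate a layer of $N$ neurons. Few-photon inference has been demonstrated for image classification \cite{ma}. Gaussian boson sampling has been used to seed heuristic clique searches \cite{banchi,mer}. We know of no earlier optical clique solver that is proved to reach the optimum with $o(N)$ photons.

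Digital algorithms provide a further comparison. For the classical planted clique problem, with unit weights and $p=1/2$, Eq.~(\ref{eq:thr}) reads $k\ge(1+\delta)\sqrt N$. At this scale the algorithms of Refs.~\cite{dgp,dm} take of order $N^2$ operations, up to a logarithm. The $N^{3/2+o(1)}$ algorithm of Ref.~\cite{mardia} requires $k$ of order $\sqrt{N\log N}$. No algorithm can find the clique after reading $o(N)$ entries of the adjacency matrix \cite{racz}, so PRISM uses polynomially fewer photons than any such algorithm uses reads.

We do not improve the best size threshold: message passing reaches $k\approx\sqrt{N/e}$ \cite{dm}. Nor do we treat the signed correlations that DOMINO extracts from phases. The two platforms can be combined, with PRISM locating the module and a gain-based phase analysis then acting on its $k$ nodes alone.

\section{Conclusion}

We have shown that a passive resonator network with photon-counting feedback finds the exact maximum-weight clique of random weighted networks with planted modules, down to the spectral threshold. It needs $O(\sqrt N\log N)$ photons and polylogarithmic optical time, in the presence of shot noise and coupling errors. This replaces the linear energy scaling and numerical evidence of gain-based clique solvers with a proved square-root scaling, which no optical scheme with polynomially many measured modes can improve by more than a logarithm. It remains open whether that logarithm can be removed, and whether a module with $\theta<1$ can be found in polylogarithmic time with $o(N)$ photons.

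\end{document}
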